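\documentclass[11pt, a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}[1][]{\par\medbreak
{\noindent\bfseries Proof#1. }}{\hfill\fbox{\ }\medbreak}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}{\mathrm{d}}
\newcommand{\Divv}{\mathrm{div}_v}
\newcommand{\Divx}{\mathrm{div}_x}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\bL}{{\bf L}^2_{M_u}}
\newcommand{\intv}[1]{\int_{\R^d}\! #1 \;\md v}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}

\begin{document}

\title{Fluid models with phase transition in swarming:\\
a short derivation by orthogonal projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

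\begin{abstract}
We revisit the fluid limit, due to Bostan and Carrillo, of a kinetic model for swarming with self-propulsion, friction, alignment and noise. We obtain the collision invariant by projecting a rigid rotation onto the gradient fields. This leads to a short derivation of the fluid equations and of their coefficients, in any dimension, with no spectral theory, no global Poincar\'e inequality and no analysis of the pressure tensor. We also show that the mean speed can vary only when the potential is constant.
\end{abstract}

\section{Introduction}

The subject of this paper is the passage from a kinetic to a fluid description for self-propelled individuals which align their velocities in the presence of noise \cite{DM08, Fro12, BC17, ABCD19}. We give a simpler proof of the main results of Bostan and Carrillo \cite{BC19}, which deal with a model exhibiting a phase transition \cite{BCCD16, Li19}.

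Let $d \geq 2$ and $\sigma >0$. The particle density $f^\eps \geq 0$ obeys
\begin{equation}
\label{Kin}
\partial_t f^\eps + v \cdot \nabla_x f^\eps = \frac{1}{\eps} Q(f^\eps),\;\;(t,x,v) \in \R_+ \times \R^d \times \R^d,
\end{equation}
where
\[
Q(f) = \Divv \{ \sigma \nabla_v f + f \nabla_v \Phi_{u[f]} \},\;\;\Phi_u (v) = \frac{|v-u|^2}{2} + V(|v|),
\]
and $\rho[f] = \intv{f}$, $u[f] = \rho[f]^{-1}\intv{f v}$ are the concentration and the mean velocity. Throughout, the potential $V(|\cdot|)$ is locally Lipschitz, so that $Q$ makes sense, and
\begin{equation}
\label{Growth}
\lim_{|v| \to +\infty} \frac{\frac{|v|^2}{2} + V(|v|)}{|v|} = +\infty.
\end{equation}
We set
\[
Z = \intv{\exp ( - \Phi_u/\sigma )},\;\;M_u = \frac{\exp(-\Phi_u/\sigma)}{Z},\;\;\av{\varphi} = \intv{\varphi (v) M_u (v)}.
\]
By \eqref{Growth}, all the exponential moments of $M_u$ are finite. A rotation of the variable $v$ shows that $Z = Z(\sigma, l)$ with $l = |u|$. Following \cite{BC19}, we say that $V \in \mathcal{V}$ if there is $\sigma_0 >0$ such that
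\begin{enumerate}
\item for $0 < \sigma < \sigma_0$, the function $Z(\sigma,\cdot)$ increases strictly up to some $l(\sigma)>0$ and decreases strictly afterwards;
\item for $\sigma \geq \sigma_0$, it decreases strictly on $\R_+$.
\end{enumerate}
As in \cite[Sections 1 and 3]{BC19}, the first condition is understood to mean that $0$ and $l(\sigma)$ are the only critical points.

The results of \cite{BC19} describe the leading term of a Hilbert expansion $f^\eps = f + \eps f^1 + \dots$; convergence of the expansion is asserted neither there nor here. The first two orders in \eqref{Kin} are
\begin{equation}
\label{Hilbert}
Q(f) = 0,\;\;\;\partial_t f + v \cdot \nabla_x f = \calL_f f^1,\;\;\;\calL_f := \md Q_f.
\end{equation}
To give them a precise meaning, we put
\[
H_u = \{ \varphi \in H^1_{\mathrm{loc}}(\R^d) \;:\; \av{|\nabla_v \varphi|^2} < +\infty \}
\]
and we call $g = g(v)$ \emph{admissible} for $u$ if $(1+|v|) g \in L^1(\R^d)$ and $g/M_u \in H_u$. This holds as soon as $g/M_u$ lies in the weighted Sobolev space $H^1_{M_u}$ used in \cite{BC19}. By a \emph{Hilbert expansion} we mean a pair $(f,f^1)$ such that $\rho = \rho[f]>0$ and $u = u[f]$ are of class $C^1$ and such that, at every $(t,x)$, the functions $f, f^1$ are admissible for $u$ and satisfy \eqref{Hilbert} as distributions in $v$. The following statement contains \cite[Theorem 1.1]{BC19}.

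\begin{thm}
\label{Main1}
Let $V$ be a non constant potential satisfying \eqref{Growth}, and let $\sigma>0$. The leading term of any Hilbert expansion is an equilibrium $f = \rho M_u$, the mean speed $l = |u|$ is a critical point of $Z(\sigma,\cdot)$ which does not depend on $(t,x)$, and
\begin{equation}
\label{Mass}
\partial_t \rho + \Divx (\rho u) = 0.
\end{equation}
If $l>0$, the orientation $\Omega = u/l$ satisfies
\begin{equation}
\label{Orient}
\partial_t \Omega + l c_\perp (\Omega \cdot \nabla_x) \Omega + \frac{\sigma}{l} (I_d - \Omega \otimes \Omega) \frac{\nabla_x \rho}{\rho} = 0,
\end{equation}
with
\begin{equation}
\label{Cperp}
c_\perp = \frac{\int_{\R_+} r^{d+1} \int_0^\pi \cos \theta \, \chi(\cos\theta, r)\, e(\cos \theta, r, l) \sin^{d-1}\theta \;\md\theta\,\md r}{l \int_{\R_+} r^{d} \int_0^\pi \chi(\cos\theta, r)\, e(\cos \theta, r, l) \sin^{d-1}\theta \;\md\theta\,\md r}.
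\end{equation}
Here $e(c,r,l) = \exp \left( - \frac{r^2}{2\sigma} + \frac{rcl}{\sigma} - \frac{V(r)}{\sigma} \right)$, and the function $\chi$, defined in \eqref{DefChi}, solves on $]-1,1[ \times ]0,+\infty[$ the equation
\begin{align}
\label{EquChi}
- \sigma \partial_c \left[ r^{d-3} (1-c^2)^{\frac{d-1}{2}} e\, \partial_c \chi \right] & - \sigma \partial_r \left[ r^{d-1} (1-c^2)^{\frac{d-3}{2}} e\, \partial_r \chi \right] \\
& + \sigma (d-2) r^{d-3} (1-c^2)^{\frac{d-5}{2}} e\, \chi = r^d (1-c^2)^{\frac{d-2}{2}} e. \nonumber
\end{align}
In particular, if $V \in \mathcal{V}$, $0<\sigma<\sigma_0$ and $u \not\equiv 0$, then $u = l(\sigma) \Omega$ everywhere and \eqref{Mass}--\eqref{EquChi} hold with $l = l(\sigma)$.
\end{thm}

The derivation in \cite{BC19} follows the strategy of \cite{BC17, ABCD19}. A weighted Poincar\'e inequality on $\R^d$ is deduced from the spectral theory of Schr\"odinger operators. The kernel of the adjoint $\calL_f^\star$ is related to an eigenspace of the pressure tensor, and this tensor is diagonalized. One then solves a vector valued elliptic problem, determines the structure of its solution, and evaluates several tensor moments.

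We replace these steps by two elementary identities for a rigid rotation field $R$. First, the flux in $\calL_f f^1$ is $M_u$ times a gradient which is orthogonal to $R$. This gradient is then also orthogonal to the projection $\nabla_v \psi$ of $R$ onto the gradients, which says that $\psi$ is a collision invariant. Second, only two terms of $\partial_t f + v \cdot \nabla_x f$ have the parity of $\psi$, and both are divergences of explicit multiples of $R$. Hence the balance for $\Omega$ involves $\nabla_v \psi$ alone, and no global bound on $\psi$ is needed.

\begin{remark}
Some comments on the statement and on related work are in order.
\begin{itemize}
\item Every critical point $l$ of $Z(\sigma,\cdot)$ yields stationary solutions $M_{l\Omega}$ of \eqref{Kin}. The conclusion $|u| = l(\sigma)$ thus requires both the above reading of $\mathcal{V}$ and the exclusion of $u \equiv 0$, which is also made in \cite[Section 3]{BC19}. If horizontal inflection points are allowed in the definition of $\mathcal{V}$, the general part of Theorem \ref{Main1} covers them.

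\item The proof in \cite{BC19} uses a coercivity assumption on $\frac{1}{4\sigma}|\nabla_v \Phi_u|^2 - \frac12 \Delta_v \Phi_u$, see Lemma 3.1 there. We do not need it.

\item Collision invariants depending on the equilibrium were introduced by Degond and Motsch \cite{DM08}, see also \cite{Fro12, DFL21}. The separation of variables in Proposition \ref{Coeff} is the one of \cite{DM08, Fro12, ABCD19, BC19}. The pressure tensor is computed in \cite{ABCD19, BC19} by means of another vector field tangent to the spheres.

\item Writing the linearized flux as a weighted gradient, and drawing the kernel of the adjoint from rotation invariance, are known ideas for the Doi--Onsager equation on the sphere \cite{KD83, WZZ15}. The projection of a velocity field onto gradients is a standard tool in optimal transport \cite[Section 8.4]{AGS08}. Our contribution is to combine these ideas with the identity \eqref{Div}. No result of the papers cited above is used in the proofs.
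\end{itemize}
\end{remark}

The second result of \cite{BC19} is a balance for the whole mean velocity, for potentials such that $Z(\sigma,\cdot)$ has a plateau. This hypothesis turns out to be rigid.

\begin{thm}
\label{Main2}
Let $V$ satisfy \eqref{Growth}, and let $\sigma>0$ be such that $Z(\sigma,\cdot)$ is constant on an interval of positive length. Then $V$ is constant, and the leading term of any Hilbert expansion is $f = \rho M_u$, where $\rho, u$ satisfy \eqref{Mass} and
\begin{equation}
\label{Euler}
\partial_t u + (u \cdot \nabla_x) u + \sigma \frac{\nabla_x \rho}{\rho} = 0.
\end{equation}
This is the system of \cite[Theorem 1.2]{BC19}, whose coefficients are necessarily $c_\perp = c_\parallel = 1$, $c_\parallel^\prime = 0$.
\end{thm}

The equilibria are determined in Section \ref{SecEqui}. Section \ref{SecLin} contains the two identities for the rotation field, and Section \ref{SecInv} the construction of $\psi$ and $\chi$. We derive the fluid equations in Section \ref{SecFluid}. The coefficients for constant potentials are evaluated in Section \ref{SecEx}.

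\section{Equilibria and potentials}
\label{SecEqui}

We denote by $\bL$ the Hilbert space of vector fields on $\R^d$ with scalar product $\av{A \cdot B}$, and we put $G_u = \{ \nabla_v \varphi : \varphi \in H_u\}$. We fix a radial function $\eta \in C_c^\infty(\R^d)$ equal to $1$ near the origin. Testing against $\eta(\cdot/n)$ and letting $n \to +\infty$, we see that
\begin{equation}
\label{Stokes}
\intv{\Divv A} = 0 \;\mbox{ whenever } A \mbox{ and } \Divv A \mbox{ are integrable}.
\end{equation}

\begin{lemma}
\label{Dense}
The space $G_u$ is closed in $\bL$. For any $\varphi \in H_u$ there are $\varphi_n \in C_c^\infty(\R^d)$ such that $\nabla_v \varphi_n \to \nabla_v \varphi$ in $\bL$. They can be taken even, or odd, in each coordinate in which $\varphi$ is.
\end{lemma}
\begin{proof}
On every ball, $M_u$ lies between two positive constants. Consider a sequence in $H_u$ whose gradients converge in $\bL$, and normalize its terms to have zero integral over the unit ball. By the Poincar\'e--Wirtinger inequality on balls it converges in $H^1_{\mathrm{loc}}$. Hence $G_u$ is closed.

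The truncations $\max \{-n, \min \{\varphi, n\}\}$ reduce the second claim, by dominated convergence, to bounded $\varphi$. Multiplication by $\eta(\cdot/n)$ reduces it to compactly supported $\varphi$, since the extra term in the gradient is uniformly $O(1/n)$. We conclude by convolution with radial mollifiers. All three operations preserve parities.
\end{proof}

\begin{pro}
\label{Equi}
Let $f$ be admissible for $u = u[f]$, with $\rho = \rho[f]>0$ and $Q(f) = 0$. Then $f = \rho M_u$, $\av{v} = u$ and $\partial_l Z(\sigma, |u|) = 0$.
\end{pro}
\begin{proof}
We have $0 = Q(f) = \sigma \Divv ( M_u \nabla_v (f/M_u))$. By Lemma \ref{Dense}, the element $\nabla_v (f/M_u)$ of $G_u$ is orthogonal to $G_u$, so it vanishes. Thus $f = \rho M_u$, $\av{v} = u[f] = u$ and $\sigma \nabla_u Z = Z \av{v-u} = 0$.
\end{proof}

The next result is not needed when the critical points are known to be $0$ and $l(\sigma)$. It serves for general potentials and for Theorem \ref{Main2}.

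\begin{pro}
\label{Rigid}
If $V$ is not constant, the critical points of $Z(\sigma,\cdot)$ are isolated.
\end{pro}
\begin{proof}
By \eqref{Growth}, the function
\[
F(\zeta) = \exp \left( - \frac{\zeta \cdot \zeta}{2\sigma} \right) \intv{\exp \left( \frac{v \cdot \zeta - \Phi_0(v)}{\sigma} \right)},\;\;\zeta \in \mathbb{C}^d,
\]
is entire, and $F(u) = Z(\sigma,|u|)$ on $\R^d$. If a critical point is not isolated, the analytic function $l \mapsto F(l,0,\dots,0)$ is constant. Then $F$ is constant on $\R^d$, and so on $\mathbb{C}^d$. The choice $\zeta = - i \sigma \xi$ shows that the Fourier transform of $\exp(-\Phi_0/\sigma)$ is a multiple of $\exp(-\sigma |\xi|^2/2)$. Hence $\exp(-\Phi_0/\sigma)$ is a multiple of $\exp(-|v|^2/(2\sigma))$, and $V$ is constant.
\end{proof}

\section{Linearization and rotations}
\label{SecLin}

Let $f = \rho M_u$ be an equilibrium and let $g$ be admissible for $u$. We have $u[f + \eps g] = u + \eps j/\rho + O(\eps^2)$ with $j = \intv{(v-u) g}$, and therefore
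\begin{equation}
\label{Lin}
\calL_f g = \Divv \{ \sigma \nabla_v g + g \nabla_v \Phi_u - M_u j \} = \Divv ( M_u \nabla_v p_g ),\;\;p_g := \sigma \frac{g}{M_u} - j \cdot v \in H_u.
\end{equation}
Until the end of Section \ref{SecInv} we assume that $u = l \Omega$ with $l>0$, $|\Omega| = 1$, and we fix a unit vector $E \perp \Omega$. We use orthonormal coordinates in which $v_1 = v \cdot E$ and $v_d = v \cdot \Omega$. In these coordinates $M_u$ is even in each of $v_1, \dots, v_{d-1}$, and its expression depends only on $\sigma, l, V$. The rotation field
\[
R(v) = \frac{v_d E - v_1 \Omega}{l}
\]
satisfies
\begin{equation}
\label{PropR}
\Divv R = 0,\;\;R \cdot v = 0,\;\;R \cdot \nabla_v \Phi_u = - R \cdot u = v_1,\;\;\av{R} = E.
\end{equation}
The third relation holds because $V(|\cdot|)$ is radial, and the last one because $\av{v} = u$.

\begin{pro}
\label{TwoId}
For any admissible $g$ we have
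\begin{equation}
\label{Torque}
\av{R \cdot \nabla_v p_g} = 0.
\end{equation}
Moreover, with $q_0 = 1$ and $q_1 = v_d - \sigma/l$,
\begin{equation}
\label{Div}
v_1 v_d^k M_u = - \sigma \Divv ( q_k M_u R ),\;\;k \in \{0,1\}.
\end{equation}
\end{pro}
\begin{proof}
By \eqref{Lin} and \eqref{PropR},
\[
M_u R \cdot \nabla_v p_g = \sigma \Divv (g R) + v_1 g - (j \cdot R) M_u.
\]
The field $gR$ is integrable, and so are the three terms other than the divergence. By \eqref{Stokes} we get $\av{R \cdot \nabla_v p_g} = \intv{v_1 g} - j \cdot E$, which is zero since $u \cdot E = 0$.

For a polynomial $q = q(v_d)$, \eqref{PropR} gives $- \sigma \Divv (q M_u R) = v_1 \left( q + \frac{\sigma}{l} q^\prime \right) M_u$, and \eqref{Div} follows.
\end{proof}

\section{The collision invariant}
\label{SecInv}

Let $\nabla_v \psi$ be the orthogonal projection of $R$ onto the closed subspace $G_u$ of $\bL$. In other words $\psi \in H_u$ and
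\begin{equation}
\label{Proj}
\av{\nabla_v \psi \cdot \nabla_v \varphi} = \av{R \cdot \nabla_v \varphi}\;\mbox{ for any } \varphi \in H_u.
\end{equation}
We normalize $\psi$ to have zero integral over the unit ball, and we put
\[
\gamma_k = \sigma \av{q_k R \cdot \nabla_v \psi},\;\;k \in \{0,1\}.
\]
These numbers depend only on $\sigma, l, V$. We say that a function \emph{has the parity of $v_1$} if it is odd in $v_1$ and even in each $v_i$, $1<i<d$.

\begin{lemma}
\label{Parity}
The function $\psi$ has the parity of $v_1$, and $\gamma_0 >0$.
\end{lemma}
\begin{proof}
For $i<d$ let $S_i$ be the reflection which changes the sign of $v_i$. The map $A \mapsto S_i A(S_i \,\cdot)$ is an isometric involution of $\bL$ taking $\nabla_v \varphi$ to $\nabla_v (\varphi \circ S_i)$, so it commutes with the projection onto $G_u$. It takes $R$ to $-R$ if $i = 1$, and to $R$ otherwise. In view of the normalization, $\psi \circ S_1 = - \psi$ and $\psi \circ S_i = \psi$ for $1<i<d$.

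Taking $\varphi = \psi$ in \eqref{Proj} gives $\gamma_0 = \sigma \av{|\nabla_v \psi|^2}$. This is positive, because $\varphi = v_1$ gives $\av{\partial_{v_1} \psi} = \av{R} \cdot E = 1$.
\end{proof}

The coefficient of $(\Omega \cdot \nabla_x)\Omega$ in the fluid model will be $\gamma_1/\gamma_0$. To put it in the form \eqref{Cperp}, we write
\[
v = r \left( \sqrt{1-c^2}\; \omega, \,c \right),\;\;\omega \in \Sp^{d-2},\;\;\md v = r^{d-1} (1-c^2)^{\frac{d-3}{2}} \,\md r\, \md c\, \md \omega.
\]
For $d = 2$, the set $\Sp^0 = \{\pm 1\}$ carries the counting measure and $\nabla_\omega = 0$. Notice that $M_u$ is a constant multiple of $e(c,r,l)$. We define $\chi$ as the coefficient of $\psi$ on the spherical harmonic $\omega_1$
\begin{equation}
\label{DefChi}
\chi(c,r) = \frac{\int_{\Sp^{d-2}} \psi \,\omega_1 \;\md \omega}{\int_{\Sp^{d-2}} \omega_1^2 \;\md \omega}.
\end{equation}

\begin{pro}
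\label{Coeff}
The function $\chi$ is a weak solution of \eqref{EquChi}, and $\gamma_1/\gamma_0 = l c_\perp$, with $c_\perp$ given by \eqref{Cperp}.
\end{pro}
\begin{proof}
By \eqref{Proj} and \eqref{Div} with $k = 0$, we have in the sense of distributions
\begin{equation}
\label{EquPsi}
- \sigma \Divv (M_u \nabla_v \psi) = v_1 M_u.
\end{equation}
We test this equation against $\varphi = h(c,r) \omega_1$, where $h \in C_c^\infty(]-1,1[ \times ]0,+\infty[)$. Since $v_1 = r \sqrt{1-c^2}\,\omega_1$,
\[
\nabla_v \psi \cdot \nabla_v \varphi = \frac{1-c^2}{r^2} \partial_c \psi \,\partial_c \varphi + \partial_r \psi \,\partial_r \varphi + \frac{\nabla_\omega \psi \cdot \nabla_\omega \varphi}{r^2 (1-c^2)}\;\;\mbox{ and }\; - \Delta_\omega \omega_1 = (d-2) \omega_1,
\]
the integration in $\omega$ leaves, with $m = r^{d-1} (1-c^2)^{\frac{d-3}{2}} e$,
\[
\sigma \iint \left[ \frac{1-c^2}{r^2} \partial_c \chi \,\partial_c h + \partial_r \chi \,\partial_r h + \frac{(d-2) \chi h}{r^2 (1-c^2)} \right] m \;\md c\, \md r = \iint r \sqrt{1-c^2}\; h\, m \;\md c\, \md r.
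\]
This is the weak form of \eqref{EquChi}.

Next we multiply \eqref{Div} by $\psi$ and integrate by parts over the ball $|v|<s$. There is no boundary term, because $R \cdot v = 0$. With $c = \cos \theta$ we find
\begin{align*}
\sigma \int_{|v|<s} q_k R \cdot \nabla_v \psi \, M_u \;\md v & = \int_{|v|<s} \psi \, v_1 v_d^k M_u \;\md v \\
& = C \int_0^s r^{d+k} \int_0^\pi \cos^k \theta \,\chi(\cos \theta, r)\, e(\cos \theta, r, l) \sin^{d-1} \theta \;\md \theta\, \md r,
\end{align*}
where $C>0$ depends neither on $k$ nor on $s$. The integrand on the left belongs to $L^1(\R^d)$. As the equality holds for every $s$, the integral in $r$ converges absolutely on $\R_+$, with value $\gamma_k/C$. Taking the quotient ends the proof.
\end{proof}

\begin{remark}
\label{SameChi}
Our $\chi$ is the solution of \eqref{EquChi} selected in \cite{BC19}. There, $\chi$ is defined by the property that $\chi \omega_1$ solves \eqref{EquPsi} in $H^1_{M_u} \subset H_u$. By Lemma \ref{Dense}, two solutions of \eqref{EquPsi} in $H_u$ differ by a constant, and constants do not contribute to \eqref{DefChi}.
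\end{remark}

\section{The fluid equations}
\label{SecFluid}

Consider a Hilbert expansion and write $T = \partial_t + v \cdot \nabla_x$, $p = p_{f^1}$. By Proposition \ref{Equi} and \eqref{Lin},
\begin{equation}
\label{Order1}
f = \rho M_u,\;\;\;Tf = \Divv (M_u \nabla_v p).
\end{equation}
The function $Tf$ is the product of $M_u$ and a polynomial in $v$, and $M_u \nabla_v p$ is integrable. Thus \eqref{Stokes} gives $\intv{Tf} = 0$, which is the continuity equation \eqref{Mass} in both theorems.

\begin{proof}[ of Theorem \ref{Main1}]
The continuous function $|u|$ takes its values among the critical points of $Z(\sigma,\cdot)$, which are isolated by Proposition \ref{Rigid}. Hence it is a constant $l$. If $V \in \mathcal{V}$, then $V$ is not constant, since $Z(\sigma,\cdot)$ is not, and for $0<\sigma<\sigma_0$ we get $l \in \{0, l(\sigma)\}$.

It remains to prove \eqref{Orient} when $l>0$. As $|u|$ is constant, $\log M_u$ depends on $(t,x)$ only through the term $l\, v \cdot \Omega/\sigma$, so that
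\[
Tf = \left( T\rho + \frac{\rho l}{\sigma}\, v \cdot T\Omega \right) M_u.
\]
Fix $(t,x)$ and a unit vector $E \perp \Omega(t,x)$, and take the coordinates of Section \ref{SecLin}. The expression in parentheses is a polynomial of degree at most two in $v$. Its only monomials with the parity of $v_1$ are $a v_1$ and $b v_1 v_d$, where
\[
a = E \cdot \left( \nabla_x \rho + \frac{\rho l}{\sigma} \partial_t \Omega \right),\;\;\;b = \frac{\rho l}{\sigma}\, E \cdot (\Omega \cdot \nabla_x) \Omega.
\]
In computing $b$ we used $\Omega \cdot (E \cdot \nabla_x) \Omega = 0$, a consequence of $|\Omega| = 1$.

Let $\varphi \in C_c^\infty(\R^d)$ have the parity of $v_1$. Its product with any other monomial is odd in some $v_i$, $i<d$, and thus has zero average. Testing \eqref{Order1} against $\varphi$ and using \eqref{Div}, we obtain
\[
- \av{\nabla_v p \cdot \nabla_v \varphi} = \av{(a v_1 + b v_1 v_d) \varphi} = \sigma \av{(a q_0 + b q_1) R \cdot \nabla_v \varphi}.
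\]
By Lemmas \ref{Dense} and \ref{Parity} we may let $\nabla_v \varphi \to \nabla_v \psi$ in $\bL$ in the first and last members. Then \eqref{Proj} and \eqref{Torque} give
\[
a \gamma_0 + b \gamma_1 = - \av{\nabla_v p \cdot \nabla_v \psi} = - \av{\nabla_v p \cdot R} = 0.
\]
Dividing by $\gamma_0 \rho l/\sigma >0$ and using Proposition \ref{Coeff}, we arrive at
\[
E \cdot \left( \partial_t \Omega + l c_\perp (\Omega \cdot \nabla_x) \Omega + \frac{\sigma}{l} \frac{\nabla_x \rho}{\rho} \right) = 0.
\]
This holds for every unit vector $E \perp \Omega$. The derivatives of $\Omega$ being orthogonal to $\Omega$, we have proved \eqref{Orient}.
\end{proof}

\begin{proof}[ of Theorem \ref{Main2}]
By Proposition \ref{Rigid} the potential is constant, so $M_u$ is the Gaussian with mean $u$ and covariance $\sigma I_d$. The flux is now $M_u \nabla_v p = \sigma \nabla_v f^1 + (v-u) f^1 - M_u j$, and by \eqref{Stokes} its integral is $j - j = 0$. Applying \eqref{Stokes} to the fields $v_i M_u \nabla_v p$, we deduce from \eqref{Order1} that $\intv{v \,Tf} = 0$, that is
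\[
\partial_t (\rho u) + \Divx ( \rho u \otimes u + \sigma \rho I_d ) = 0.
\]
Together with \eqref{Mass} this gives \eqref{Euler}. The last assertion is checked in the next section.
\end{proof}

\section{Examples}
\label{SecEx}

The potentials $V(r) = \beta r^4/4 - \alpha r^2/2$, $\alpha, \beta>0$, are not constant and satisfy \eqref{Growth}, so Theorem \ref{Main1} applies to them. Their phase transition is studied in \cite{BCCD16, Li19}.

We turn to constant potentials, for which the following computation already appears in \cite[Section 5]{BC19}. Where $l = |u|>0$, the balance of \cite[Theorem 1.2]{BC19} reads
\[
\partial_t u + K (u \cdot \nabla_x) u + (K - I_d) \nabla_x \frac{|u|^2}{2} + \sigma \frac{\nabla_x \rho}{\rho} + c_\parallel^\prime \,(\Divx \Omega)\, |u| u = 0,
\]
with $K = c_\perp (I_d - \Omega \otimes \Omega) + c_\parallel \Omega \otimes \Omega$. In Cartesian coordinates its coefficients are
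\[
c_\perp = \frac{\av{v_d v_1 \psi}}{l \av{v_1 \psi}},\;\;\;
c_\parallel = \frac{\av{v_d^2 \psi_\Omega}}{2 l \av{v_d \psi_\Omega}},\;\;\;
c_\parallel^\prime = \frac{\av{(|v|^2 - v_d^2) \psi_\Omega}}{(d-1) l \av{v_d \psi_\Omega}},
\]
where $\psi_\Omega \in H_u$ is the solution of $- \sigma \Divv (M_u \nabla_v \psi_\Omega) = (v_d - l) M_u$ with $\av{\psi_\Omega} = 0$. Since $\sigma \nabla_v M_u = - (v-u) M_u$, the uniqueness noted in Remark \ref{SameChi} gives $\psi = v_1$ and, in the same way, $\psi_\Omega = v_d - l$. The Gaussian moments are
\[
\av{v_1 \psi} = \av{v_d \psi_\Omega} = \sigma,\;\;\av{v_d v_1 \psi} = l \sigma,\;\;\av{v_d^2 \psi_\Omega} = 2 l \sigma,\;\;\av{(|v|^2 - v_d^2) \psi_\Omega} = 0.
\]
Hence $c_\perp = c_\parallel = 1$, $c_\parallel^\prime = 0$, and the balance coincides with \eqref{Euler}.

\begin{thebibliography}{99}

\bibitem{ABCD19} P. Aceves-S\'anchez, M. Bostan, J. A. Carrillo, P. Degond, Hydrodynamic limits for kinetic flocking models of Cucker-Smale type, arXiv:1901.11132 (2019).

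\bibitem{AGS08} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, second edition, Birkh\"auser, 2008.

\bibitem{BCCD16} A. B. T. Barbaro, J. A. Ca\~nizo, J. A. Carrillo, P. Degond, Phase transitions in a kinetic flocking model of Cucker-Smale type, Multiscale Model. Simul. 14 (2016), arXiv:1510.04009.

\bibitem{BC17} M. Bostan, J. A. Carrillo, Reduced fluid models for self-propelled particles interacting through alignment, Math. Models Methods Appl. Sci. 27 (2017), 1255--1299.

\bibitem{BC19} M. Bostan, J. A. Carrillo, Fluid models with phase transition for kinetic equations in swarming, arXiv:1912.00267 (2019).

\bibitem{DFL21} P. Degond, A. Frouvelle, J.-G. Liu, From kinetic to fluid models of liquid crystals by the moment method, arXiv:2106.16228 (2021).

\bibitem{DM08} P. Degond, S. Motsch, Continuum limit of self-driven particles with orientation interaction, Math. Models Methods Appl. Sci. 18 (2008), arXiv:0710.0293.

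\bibitem{Fro12} A. Frouvelle, A continuum model for alignment of self-propelled particles with anisotropy and density-dependent parameters, Math. Models Methods Appl. Sci. 22 (2012), arXiv:0912.0594.

\bibitem{KD83} N. Kuzuu, M. Doi, Constitutive equation for nematic liquid crystals under weak velocity gradient derived from a molecular kinetic equation, J. Phys. Soc. Japan 52 (1983), 3486--3494.

\bibitem{Li19} X. Li, Phase transition and asymptotic behaviour of flocking Cucker-Smale model, arXiv:1906.07517 (2019).

\bibitem{WZZ15} W. Wang, P. Zhang, Z. Zhang, The small Deborah number limit of the Doi-Onsager equation to the Ericksen-Leslie equation, Comm. Pure Appl. Math. 68 (2015), arXiv:1206.5480.

\end{thebibliography}

\end{document}
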